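\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{pgr}[thm]{}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{pbm}[thm]{Problem}

\numberwithin{equation}{section}

\newcommand{\Bdd}{{\mathcal{L}}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\ext}{\tilde{\varphi}}
\newcommand{\ltArens}{\mathbin{\square}}
\newcommand{\rtArens}{\mathbin{\lozenge}}
\newcommand{\weakStar}{weak${}^*$}
\DeclareMathOperator{\re}{Re}

\title{Extending representations to biduals by means of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46H15. Secondary: 46B10, 47L10.}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gardella and Thiel: if a Banach algebra
$A$ is represented on a Banach space $X$, then the canonical extension to
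$A^{**}$ is a representation on $X$, for both Arens products, exactly when the
orbit maps $A\to X$ are weakly compact. All assertions are read off from one
formula for the coefficients of the extension, using only the theorems of
Hahn--Banach and Banach--Alaoglu.

If, in addition, $A$ has a bounded left approximate identity, the same formula
yields a projection onto the essential space, with no use of the Arens products.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi\colon A\to\Bdd(X)$ be a bounded homomorphism from a Banach algebra
to the operators on a Banach space; we call such a map a \emph{representation}.
Arens \cite{Are} equipped the bidual $A^{**}$ with two products, $\ltArens$ and
$\rtArens$, and one would like the resulting algebras to act on $X$ as well.
To this end, consider for $x\in X$ the \emph{orbit map}
$\ev_x\circ\varphi\colon A\to X$, which sends $a$ to $\varphi(a)x$, and set
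\[
\ext(S)x=(\ev_x\circ\varphi)^{**}(S)
\]
for $S\in A^{**}$. We call $\ext\colon A^{**}\to\Bdd(X,X^{**})$ the
\emph{canonical extension} of $\varphi$.

\begin{pbm}
\label{pbm:ext}
Decide when $\ext$ is a representation on $X$, that is, when it takes values in
$\Bdd(X)$ and is multiplicative for $\ltArens$ or for $\rtArens$.
\end{pbm}

This problem was solved by Gardella and Thiel in \cite[Theorem~2.5]{GT}, and the
purpose of this note is to simplify the proof of their result. In its statement,
the \emph{essential space} $X_\varphi$ is the smallest closed subspace of $X$
that contains $\varphi(A)X$.

\begin{thmx}[Gardella--Thiel]
\label{thmx:ext}
For a representation $\varphi\colon A\to\Bdd(X)$, weak compactness of all orbit
maps is necessary and sufficient for $\ext$ to be a representation on $X$ with
respect to one, equivalently both, of the Arens products. The representation
$\ext$ then extends $\varphi$, and it has the same norm and the same essential
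space.
\end{thmx}

The proof in \cite{GT} factors $\ext$ through $\Bdd(X)^{**}$. Multiplicativity
comes from the companion paper \cite{GTpre}, which supplies a Banach algebra
structure on $\Bdd(X,X^{**})$, a homomorphism
$\alpha_X\colon(\Bdd(X)^{**},\rtArens)\to\Bdd(X,X^{**})$, and further module
identities to handle $\ltArens$. Gantmacher's description of weakly compact
operators by their bitransposes decides when the values of $\ext$ lie in
$\Bdd(X)$, and a separate lemma on biduals of subspaces identifies the essential
space.

In Section~\ref{sec:ext}, we work instead with the \emph{coefficients}
$a\mapsto\langle\varphi(a)x,\xi\rangle$, for $x\in X$ and $\xi\in X^*$. There are
two observations. First, if $\|S\|\leq1$, then no $\xi$ separates $\ext(S)x$ from
the orbit of $x$ under the unit ball of $A$. Given weak compactness, this puts
$\ext(S)x$ in $X_\varphi$, which settles the range and the essential space at the
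same time. Second, $\langle\ext(S)\ext(T)x,\xi\rangle$ can be expanded starting
with either factor, and the two outcomes are precisely the definitions of the two
Arens products.

The devices involved are classical, and our contribution is only the shorter
route. Sills \cite[Theorem~6.1]{Sil} used coefficients to extend representations
of commutative algebras on reflexive spaces; see \cite[Section~2]{Ter} for an
account of his method. Filali, Neufang and Sangani Monfared \cite{FNM} use them
for arbitrary Banach algebras acting on reflexive spaces, and evaluating Arens
products on coefficients is a familiar way to prove that $C^*$-algebras are Arens
regular; see \cite[Section~38]{BD}. The case of unital representations of
$C^*$-algebras on spaces without a copy of $c_0$ is credited in \cite{GT} to
Spain \cite{Spa}. Our separation step is the bipolar argument that underlies the
theorems of Goldstine and Gantmacher, applied to an orbit.

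The usual proof of multiplicativity in special cases takes iterated limits along
two nets in $A$, as in \cite{Ter} and \cite[Lemma~2.3]{KLM}. It can be adapted to
Theorem~\ref{thmx:ext}, at the cost of invoking Gantmacher's criterion,
Goldstine's theorem and the \weakStar{} continuity properties of the Arens
products. The proof below invokes none of these, and it never approximates
elements of $A^{**}$ by elements of $A$.

In Section~\ref{sec:proj}, we recover the principal consequence drawn in
\cite{GT}:

\begin{thmx}[Gardella--Thiel]
\label{thmx:compl}
If $A$ has a left approximate identity bounded by $\lambda$, and if
$\varphi\colon A\to\Bdd(X)$ is a representation with weakly compact orbit maps,
then $X_\varphi$ is the range of a projection of norm at most
$\lambda\|\varphi\|$.
\end{thmx}

We use the same projection as \cite[Theorem~3.8]{GT}, but the verification needs
no product on $A^{**}$.

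\section{Extending a representation through its coefficients}
\label{sec:ext}

In this section, we fix a representation $\varphi$ of a real or complex Banach
algebra $A$ on a Banach space $X$. No unit, approximate identity or nondegeneracy
is assumed. After writing out the definitions in Paragraphs~\ref{pgr:Arens}
and~\ref{pgr:canonical}, we prove Theorem~\ref{thmx:ext};
see Theorem~\ref{prp:main}.

We regard every Banach space as a subspace of its bidual, so that $\Bdd(X)$ is a
subspace of $\Bdd(X,X^{**})$. The value of $z\in X^{**}$ at $\xi\in X^*$ is
denoted by $\langle z,\xi\rangle$.

\begin{pgr}
\label{pgr:Arens}
Given $S\in A^{**}$ and $f\in A^*$, we also write $S_a[f(a)]$ for
$\langle S,f\rangle$. The subscript names the variable on which $S$ acts, like a
variable of integration. In this notation, the Arens products of $S,T\in A^{**}$
are defined by
\begin{equation}
\label{eq:Arens}
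\langle S\ltArens T,f\rangle=S_a\big[T_b[f(ab)]\big]
\quad\text{and}\quad
\langle S\rtArens T,f\rangle=T_b\big[S_a[f(ab)]\big].
\end{equation}
\end{pgr}

\begin{pgr}
\label{pgr:canonical}
Written out, the definition $\ext(S)x=(\ev_x\circ\varphi)^{**}(S)$ says that
\begin{equation}
\label{eq:coeff}
\langle\ext(S)x,\xi\rangle=S_a\big[\langle\varphi(a)x,\xi\rangle\big]
\end{equation}
for $S\in A^{**}$, $x\in X$ and $\xi\in X^*$. (This is the map
$\alpha_X\circ\varphi^{**}$ of \cite{GT}, where $\alpha_X(R)x=\ev_x^{**}(R)$
serves as the definition of $\alpha_X$.)

The right side of \eqref{eq:coeff} is linear in each of $S$, $x$ and $\xi$, and
its modulus is at most $\|S\|\|\varphi\|\|x\|\|\xi\|$. Hence $\ext$ is an operator
$A^{**}\to\Bdd(X,X^{**})$ of norm at most $\|\varphi\|$. If $S$ is an element $c$
of $A$, then applying $S_a$ means substituting $c$ for $a$, and so
$\ext(c)=\varphi(c)$. Thus $\ext$ always extends $\varphi$, and
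$\|\ext\|=\|\varphi\|$.
\end{pgr}

\begin{thm}
\label{prp:main}
We have $\ext(A^{**})\subseteq\Bdd(X)$ if and only if all orbit maps of $\varphi$
are weakly compact. Under these equivalent conditions, the following hold:
\begin{enumerate}
\item $X_{\ext}=X_\varphi$.
\item $\ext(S\ltArens T)=\ext(S)\ext(T)=\ext(S\rtArens T)$ for all
$S,T\in A^{**}$.
\item $\ext|_A=\varphi$ and $\|\ext\|=\|\varphi\|$.
\end{enumerate}
\end{thm}
\begin{proof}
Statement~(3) was shown in Paragraph~\ref{pgr:canonical}. For $x\in X$, let $K_x$
be the weak closure of $\{\varphi(a)x:\|a\|\leq1\}$ in $X$. This set is convex,
and it lies in $X_\varphi$, since closed subspaces are weakly closed. By
definition, the orbit map of $x$ is weakly compact if and only if $K_x$ is weakly
compact.

Assume that $\ext(A^{**})\subseteq\Bdd(X)$. By \eqref{eq:coeff}, the map
$A^{**}\to X$ given by $S\mapsto\ext(S)x$ is \weakStar-to-weak continuous. By the
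Banach--Alaoglu theorem, it sends the closed unit ball onto a weakly compact set.
This set contains $K_x$ by~(3), so $K_x$ is weakly compact.

Conversely, assume that each $K_x$ is weakly compact. The \weakStar{} topology of
$X^{**}$ restricts to the weak topology of $X$, so $K_x$ is \weakStar{} compact,
and hence \weakStar{} closed, in $X^{**}$. Let $S\in A^{**}$ with $\|S\|\leq1$.
For every $\xi\in X^*$, we have
\[
\re\langle\ext(S)x,\xi\rangle
\leq\sup_{\|a\|\leq1}\re\langle\varphi(a)x,\xi\rangle
\leq\sup_{y\in K_x}\re\langle y,\xi\rangle,
\]
because the middle term is the norm of the functional to which $S$ is applied in
\eqref{eq:coeff}. Thus no \weakStar{} continuous functional on $X^{**}$ strictly
separates $\ext(S)x$ from $K_x$, and the Hahn--Banach theorem gives
\[
\ext(S)x\in K_x\subseteq X_\varphi.
\]
By scaling, $\ext(S)$ maps $X$ into $X_\varphi$ for every $S\in A^{**}$. Therefore
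$\ext(A^{**})\subseteq\Bdd(X)$ and $X_{\ext}\subseteq X_\varphi$. Together
with~(3), this also proves~(1).

To prove~(2), let $S,T\in A^{**}$, $x\in X$ and $\xi\in X^*$. For
$u,v\in\Bdd(X)$, replacing $x$ by $vx$ and $\xi$ by $\xi\circ u$ in
\eqref{eq:coeff} gives
\[
\langle u\ext(S)vx,\xi\rangle=S_a\big[\langle u\varphi(a)vx,\xi\rangle\big],
\]
and likewise for $T$. Since $\ext(S)$ and $\ext(T)$ belong to $\Bdd(X)$, we may
apply this rule to the two factors of $\ext(S)\ext(T)$ in either order:
\begin{align*}
\langle\ext(S)\ext(T)x,\xi\rangle
&=S_a\big[\langle\varphi(a)\ext(T)x,\xi\rangle\big]
=S_a\big[T_b[\langle\varphi(ab)x,\xi\rangle]\big],\\
\langle\ext(S)\ext(T)x,\xi\rangle
&=T_b\big[\langle\ext(S)\varphi(b)x,\xi\rangle\big]
=T_b\big[S_a[\langle\varphi(ab)x,\xi\rangle]\big].
\end{align*}
By \eqref{eq:Arens} and \eqref{eq:coeff}, the right sides are
$\langle\ext(S\ltArens T)x,\xi\rangle$ and $\langle\ext(S\rtArens T)x,\xi\rangle$,
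respectively. As $x$ and $\xi$ were arbitrary, (2) follows.
\end{proof}

\begin{rmk}
Although we have no need for it, the last line of the computation also gives
\cite[Proposition~2.2]{GT}: for arbitrary $\varphi$, the map $\ext$ is
multiplicative from $(A^{**},\rtArens)$ to $\Bdd(X,X^{**})$. The product of
$u,v\in\Bdd(X,X^{**})$ used there is given by
$\langle(uv)x,\xi\rangle=\langle vx,\eta\rangle$, where $\eta\in X^*$ is the
functional $y\mapsto\langle uy,\xi\rangle$. Taking $u=\ext(S)$ and $v=\ext(T)$,
and using \eqref{eq:coeff} at the first two steps, we obtain
\[
\langle\ext(T)x,\eta\rangle
=T_b\big[\langle\ext(S)\varphi(b)x,\xi\rangle\big]
=T_b\big[S_a[\langle\varphi(ab)x,\xi\rangle]\big]
=\langle\ext(S\rtArens T)x,\xi\rangle.
\]
\end{rmk}

\section{Projecting onto the essential space}
\label{sec:proj}

An operator on $X$ is a projection onto a closed subspace as soon as it takes
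values in that subspace and fixes it pointwise. For the essential space,
Theorem~\ref{prp:main} provides the first property and \eqref{eq:coeff} the
second. This gives Theorem~\ref{thmx:compl}, in the following form.

\begin{thm}
\label{prp:proj}
Let $\varphi\colon A\to\Bdd(X)$ be a representation with weakly compact orbit
maps, and let $(e_j)_{j\in J}$ be a left approximate identity for $A$ with
$\|e_j\|\leq\lambda$ for all $j$. Let $e\in A^{**}$ be a \weakStar{} cluster point
of this net, which exists by the Banach--Alaoglu theorem. Then $p=\ext(e)$ is a
projection from $X$ onto $X_\varphi$, and $\|p\|\leq\lambda\|\varphi\|$.
\end{thm}
\begin{proof}
We have $\|e\|\leq\lambda$, so Theorem~\ref{prp:main} shows that
$\|p\|\leq\lambda\|\varphi\|$ and $p(X)\subseteq X_\varphi$. After passing to a
subnet, we may assume that $(e_j)_{j\in J}$ converges \weakStar{} to $e$. Let
$a\in A$, $x\in X$ and $\xi\in X^*$. Using \eqref{eq:coeff} for the vector
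$\varphi(a)x$ at the first step, we get
\[
\langle p\varphi(a)x,\xi\rangle
=\lim_{j\in J}\langle\varphi(e_ja)x,\xi\rangle
=\langle\varphi(a)x,\xi\rangle.
\]
Hence $p$ fixes every vector in $\varphi(A)X$, and by linearity and continuity it
fixes every vector in $X_\varphi$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Are}
R.~Arens, \emph{The adjoint of a bilinear operation},
Proc. Amer. Math. Soc. \textbf{2} (1951), 839--848.

\bibitem{BD}
F.~F. Bonsall and J.~Duncan, \emph{Complete normed algebras},
Springer-Verlag, 1973.

\bibitem{FNM}
M.~Filali, M.~Neufang, and M.~Sangani Monfared, \emph{Representations of Banach
algebras subordinate to topologically introverted spaces},
Trans. Amer. Math. Soc. \textbf{367} (2015), 8033--8050.

\bibitem{GTpre}
E.~Gardella and H.~Thiel, \emph{Preduals and complementation of spaces of bounded
linear operators}, arXiv:1609.05326.

\bibitem{GT}
E.~Gardella and H.~Thiel, \emph{Extending representations of Banach algebras to
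their biduals}, arXiv:1703.00882.

\bibitem{KLM}
C.~Kriegler and C.~Le~Merdy, \emph{Tensor extension properties of
$C(K)$-representations and applications to unconditionality}, arXiv:0901.1025.

\bibitem{Sil}
W.~H. Sills, \emph{On absolutely continuous functions and the well-bounded
operator}, Pacific J. Math. \textbf{17} (1966), 349--366.

\bibitem{Spa}
P.~G. Spain, \emph{Representations of $C^*$-algebras in dual \& right dual Banach
algebras}, Houston J. Math. \textbf{41} (2015), 231--263.

\bibitem{Ter}
V.~Terauds, \emph{Functional calculus extensions on dual spaces},
arXiv:0804.3451.

\end{thebibliography}

\end{document}
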